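\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbb{A}}
\newcommand\Hy{\mathbb{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\N{\mathrm{N}}
\newcommand\Op{\mathrm{O}^+}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fd{\mathfrak{d}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\dist{\operatorname{dist}}
\newcommand\vol{\operatorname{vol}}

\title{A dimension bound for congruence hyperbolic lattices generated by reflections and rotations}
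\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A rotation of the hyperbolic space is an isometry whose fixed set has codimension two. We prove that the congruence lattices of the simplest type over a given number field which are generated by reflections and rotations have bounded dimension. For non-cocompact congruence lattices the bound is absolute. Beyond this bound, the quotient of the hyperbolic space by a congruence lattice of the simplest type is never a simply connected manifold.
\end{abstract}
\maketitle

\section{Introduction}

The question of which arithmetic groups are generated by their most elementary isometries goes back to Bianchi \cite{Bianchi}, who studied the reflections in the groups $Bi(m)$ that now carry his name. For reflections the general picture is well understood. Vinberg \cite{Vinberg} proved that arithmetic reflection groups in $\Hy^n$ exist only for $n\le 29$, and Esselmann \cite{Esselmann} obtained the sharp bound $21$ in the non-cocompact case. Without arithmeticity there is the bound $995$ of Prokhorov \cite{Prokhorov} and Khovanskii \cite{Khovanskii}, which was recently lowered to $81$ by Guo and Zheng \cite{GZ} (see also \cite{Kolpakov}). A bound on the dimension is one half of the finiteness theorem for maximal arithmetic reflection groups \cite{ABSW, Nikulin}, and hence of any attempt to classify them.

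For the Bianchi groups the classification was completed by Belolipetsky and Mcleod \cite{BM}, and it suggests that reflections alone are too narrow a class of generators. The groups $Bi(23)$ and $Bi(31)$ are only quasi-reflective: their reflection subgroups have infinite index, and the missing part is the stabiliser of a cusp. This stabiliser is generated by half-turns. Both groups are therefore generated by reflections and \emph{rotations}.

The same class of generators is singled out by topology. Finite linear groups generated by reflections and rotations were classified by Lange and Mikhailova \cite{LM}. Lange \cite{Lange} showed that they are exactly the groups $G$ for which $\R^n/G$ is a piecewise linear manifold, possibly with boundary. Hence, if $\Gamma\backslash\Hy^n$ is a simply connected piecewise linear manifold, then $\Gamma$ is generated by reflections and rotations. Coxeter polyhedra and their doubles are the first examples. Gromov asked which manifolds occur as quotients of $\Hy^n$, and we refer to Panov and Petrunin \cite{PP} for a discussion of such questions in large dimension. The problem of extending the theory from reflections to other elements of finite order is raised in \cite{Bel}, and rotations in dimension $3$ are considered in \cite{Bel2}.

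The purpose of this paper is to prove an analogue of Vinberg's theorem for congruence groups generated by reflections and rotations. The classical proofs depend on an acute-angled fundamental polyhedron, which is not available here. Instead we construct totally geodesic hypersurfaces which contain no mirror and no rotation axis, and which do not separate the quotient. Counting crossings with them modulo $2$ gives non-trivial characters that kill all reflections and rotations.

Several ingredients have a long history. Cohomology classes dual to totally geodesic hypersurfaces were introduced by Millson \cite{Millson}, and inert primes were used by Zimmert \cite{Zimmert} to build free quotients of Bianchi groups. The spectral gap of congruence groups was brought into the subject in \cite{LMR, Agol, ABSW}, and it is applied to quasi-reflective groups in \cite{BM}. Our test function is of the kind used by Buser \cite{Buser}, and we use Siegel's formula to exclude short vectors as in the Conway--Thompson theorem \cite{MH}. The new point is that a single class field condition on the norm of a vector keeps its hyperplane away from the axes of all half-turns at once. This condition has to be met by a vector which is short relative to the determinant of the lattice. For arbitrary lattices the convexity bound for Hecke $L$-functions just fails to provide such a vector, while the subconvexity theorem of Michel and Venkatesh \cite{MV} is sufficient.

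Our result is less complete than Vinberg's in three respects. The bound depends on the field of definition and we do not compute it. We need a spectral gap, although an exponentially small one is enough. Finally, we do not treat the cocompact arithmetic lattices in odd dimensions which are not defined by quadratic forms.

The main theorems are stated in Section~\ref{sec:results}. In Section~\ref{sec:lattices} we choose an invariant lattice and determine enough of the numbers that it represents. The characters are constructed in Section~\ref{sec:walls}, and Section~\ref{sec:spectral} gives a spectral criterion for their independence. Section~\ref{sec:lemmas} contains two counting lemmas, and the proofs are completed in Section~\ref{sec:proofs}.

\section{The statement of the main results}\label{sec:results}

Let $k\subset\R$ be a totally real number field of degree $d$ with ring of integers $\cO$. Let $f$ be a quadratic form on $V=k^{n+1}$ which has signature $(n,1)$ and whose other Galois conjugates are positive definite. We identify $\Hy^n$ with one sheet of the hyperboloid $f=-1$, and we write $\Op$ for the orthogonal transformations that preserve this sheet.

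A subgroup $\Gamma$ of $\operatorname{Isom}(\Hy^n)=\Op(f,\R)$ which is commensurable with $\Op(f,\cO)$ is an \emph{arithmetic lattice of the simplest type} over $k$. It is a \emph{congruence} lattice if it contains a principal congruence subgroup of $\Op(f,\cO)$. For even $n$ all arithmetic lattices are of the simplest type. For every $n$, all non-cocompact arithmetic lattices are of the simplest type over $\Q$.

An element of $\Gamma$ is a \emph{reflection} or a \emph{rotation} if its fixed set in $\Hy^n$ has codimension $1$ or $2$, respectively. A rotation of order $2$ is a \emph{half-turn}. The reflections and rotations generate a normal subgroup $\Gamma_{rr}$ of $\Gamma$. We denote by $\lambda_1(\Gamma)$ the bottom of the spectrum of the Laplacian on the functions of mean zero in $L^2(\Gamma\backslash\Hy^n)$.

\begin{theorem}\label{thm1}
For every totally real field $k$ there is a number $n_0(k)$ such that for $n\ge n_0(k)$ no congruence lattice of the simplest type over $k$ in $\operatorname{Isom}(\Hy^n)$ is generated by reflections and rotations. More generally, any arithmetic lattice $\Gamma$ of the simplest type over $k$ with $n\ge n_0(k)$ and $\Gamma=\Gamma_{rr}$ satisfies $\lambda_1(\Gamma)<2^{-n}$.
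\end{theorem}

In particular, the dimension of a non-cocompact congruence lattice generated by reflections and rotations is less than the absolute constant $n_0(\Q)$.

The number of missing generators grows both with the dimension and with the form. Let $\mathcal N(f)$ be the norm of the product of the odd primes $\fp$ of $k$ for which no scalar multiple of $f$ over $k_\fp$ admits a unimodular lattice. For the form associated with $Bi(m)$ this is the odd part of $m$.

\begin{theorem}\label{thm2}
There are an absolute constant $\alpha>0$ and a constant $c(k)>0$ with the following property. Let $n\ge n_0(k)$, and let $\Gamma\subset\Op(f,k)$ be commensurable with $\Op(f,\cO)$. Assume that $\Gamma$ is congruence or, more generally, that $\lambda_1(\Gamma)\ge 2^{-n}$. Then $\Gamma/\Gamma_{rr}$ maps onto $(\Z/2\Z)^r$, where
\[
r\ge c(k)\,n^d\,\mathcal N(f)^{\alpha}.
\]
\end{theorem}

The inclusion $\Gamma\subset\Op(f,k)$ is automatic when $n$ is even (Lemma~\ref{lem:rational}).

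\begin{theorem}\label{thm3}
Let $n\ge n_0(k)$ and let $\Gamma$ be a congruence lattice of the simplest type over $k$. Assume that the space $M=\Gamma\backslash\Hy^n$ is a topological manifold, with or without boundary. Then $H_1(M;\Z/2\Z)\ne0$, and so $M$ is not simply connected. If $n$ is even, then
\[
\dim H_1(M;\Z/2\Z)\ge c(k)\,n^d\,\mathcal N(f)^\alpha,
\]
and the congruence lattices over $k$ whose quotient is homeomorphic to $M$ lie, up to conjugation, in finitely many commensurability classes.
\end{theorem}

The field $k$ is fixed from now on. The letters $C$ and $c$ denote positive constants which may change from line to line and which depend only on $k$. It is essential that they do not depend on $n$, $f$ or $\Gamma$. We always assume that $n\ge 9$.

\section{Arithmetic groups and their invariant lattices}\label{sec:lattices}

We use \cite{OM} as a reference for quadratic forms. Let $(x,y)$ be the bilinear form with $(x,x)=f(x)$. A vector $e\in V$ with $f(e)>0$ defines a hyperplane $\Pi_e=\{x\in\Hy^n : (x,e)=0\}$. An $\cO$-lattice $L$ is \emph{integral} if it is contained in its dual $L^*$, and in this case we put $\Delta(L)=[L^*:L]$. The absolute norm is denoted by $\N$, and the number of prime divisors of an ideal by $\omega$.

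\begin{lemma}\label{lem:rational}
Let $\Gamma$ be commensurable with $\Op(f,\cO)$ and let $\Gamma'=\Gamma\cap\Op(f,k)$. Then $\Gamma'$ is a normal subgroup which contains $\Gamma_{rr}$, and $\Gamma/\Gamma'$ is an elementary abelian $2$-group. If $n$ is even, then $\Gamma'=\Gamma$.
\end{lemma}

\begin{proof}
The commensurator of $\Op(f,\cO)$ consists of $k$-points of the projective orthogonal group \cite{Borel}. Hence every $\gamma\in\Gamma$ has the form $tg$ with $g\in\mathrm{GL}_{n+1}(k)$ and $t^2\in k^\times$. The map $\gamma\mapsto tk^\times$ is a homomorphism with kernel $\Gamma'$. Taking determinants gives $t^{n+1}\in k$, so $t\in k$ when $n$ is even. If $t\notin k$, then $\gamma$ is Galois conjugate to $-\gamma$, and its eigenvalues $1$ and $-1$ have equal multiplicities. This is impossible for a reflection or a rotation.
\end{proof}

The next lemma is a form of the classical reduction to square-free lattices (cf.\ \cite{Watson}).

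\begin{lemma}\label{lem:lattice}
There is a positive even integer $\tau$, depending only on $k$, with the following property. Let $\Gamma\subset\Op(f,k)$ be commensurable with $\Op(f,\cO)$. After multiplying $f$ by a totally positive element of $k$, we can find a $\Gamma$-invariant integral lattice $L\subset V$ and a square-free ideal $\fn$ prime to $\tau$ such that:
\begin{enumerate}
\item $\tau\fn L^*\subset L$;
\item for every prime $\fp$, the lattice $L_\fp$ is an orthogonal sum of at most two modular lattices;
\item for $\fp\mid\fn$, the lattice $L_\fp$ is the orthogonal sum of a unimodular lattice of rank $s_\fp$ and a $\fp$-modular lattice, where $1\le s_\fp\le (n+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the finitely many $\Gamma$-translates of $\cO^{n+1}$ is an invariant lattice, and a multiple of it is integral. Let $L$ be maximal among the invariant integral lattices. For each $\fp$ the lattice $L+(\fp L^*\cap\fp^{-1}L)$ is invariant and integral, so it equals $L$. Therefore the Jordan components of $L_\fp$ are unimodular or $\fp$-modular.

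Whenever both components occur and the unimodular one has the larger rank, replace $L_\fp$ by its dual. The new lattice $L$ is still invariant. Let $\prod\fp^{i_\fp}$ be the fractional ideal generated by its inner products. Then $L_\fp$ is either $\fp^{i_\fp}$-modular, or the sum of a non-zero $\fp^{i_\fp}$-modular lattice of rank at most $(n+1)/2$ and a $\fp^{i_\fp+1}$-modular lattice.

Fix integral representatives of the narrow ideal classes of $k$, and a positive even integer $\tau_0$ which lies in all of them. After scaling $f$ we may assume that $\prod\fp^{i_\fp}$ is one of the representatives. We take $\tau=\tau_0^2$, and let $\fn$ be the product of the primes $\fp\nmid\tau$ at which $L$ is not unimodular.
\end{proof}

We keep this lattice $L$ for the rest of the paper. Let $\fn_1$ be the product of the primes $\fp\mid\fn$ with $s_\fp=1$, and put
\[
Q=\N(\fn)\,\N(\fn_1).
\]
A prime $\fp\mid\fn$ contributes $\N(\fp)^{n+1-s_\fp}$ to $\Delta(L)$, and $L$ is unimodular outside $\tau\fn$. Hence
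\begin{equation}\label{eq:det}
\Delta(L)\ge Q^{n/2}\qquad\text{and}\qquad \mathcal N(f)\le C\,\N(\fn).
\end{equation}

Choose a totally positive $a_0\in\cO$ which, for each $\fp\mid\fn_1$, is a unit represented by the unimodular component of $L_\fp$. We call $a\in\cO$ \emph{admissible} if it is totally positive and prime to $\tau\fn$, and $a/a_0$ is a square modulo every $\fp\mid\fn_1$.

\begin{lemma}\label{lem:repr}
If $a$ is admissible, then there is a vector $e\in L$ such that $f(e)=4\tau^2a$ and $e\notin\fp L$ for all $\fp\nmid\tau$. The ideal $(a)$ is determined by the $\Gamma$-orbit of $\Pi_e$.
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem and strong approximation \cite[104:3]{OM}, it suffices to find such a vector in each $L_\fp$. If $\fp\nmid\tau\fn$, then $L_\fp$ splits off a unimodular hyperbolic plane, which represents every integer primitively. If $\fp\mid\fn$, then the unit $4\tau^2a$ is represented by the unimodular component. This is automatic for $s_\fp\ge2$, and it follows from admissibility for $s_\fp=1$.

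If $\fp\mid\tau$, let $L'\supset L_\fp$ be maximal among the lattices on which $f$ takes values in $\cO_\fp$. As $V_\fp$ is isotropic, $L'$ splits off a plane with the form $xy$, and so it represents $a$. We have $2L'\subset L_\fp^*$, hence $2\tau L'\subset L_\fp$, and $L_\fp$ represents $4\tau^2a$.

Finally, the hyperplane determines $e$ up to a factor which is a unit at all $\fp\nmid\tau$. Since $a$ is prime to $\tau$, the last assertion follows.
\end{proof}

\section{Characters that are trivial on reflections and rotations}\label{sec:walls}

Let $e\in L$ be a vector with $f(e)>0$. The orbit $\cH=\Gamma\Pi_e$ is a locally finite family of hyperplanes, which we call \emph{walls}. Colour the components of the complement of the walls by $\pm1$ in such a way that the colour changes across each wall. This is done by counting the walls that separate a point from a base point, and the colouring is unique up to a global sign. Each $\gamma\in\Gamma$ therefore multiplies the colouring by a sign $\chi_e(\gamma)$, and we obtain a character
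\[
\chi_e\colon\Gamma\to\{\pm1\}.
\]
If $\gamma$ fixes a point which lies on no wall, then $\chi_e(\gamma)=1$. We now give a condition on $e$ under which every reflection and every half-turn has such a fixed point.

Let $\Sigma\subset k^\times/k^{\times2}$ be the group of the classes of those $D>0$ which have even valuation at all primes not dividing $\tau\fn$. Consider the field
\[
E=k\bigl(\sqrt{-D} : D\in\Sigma\bigr)\subset\mathbb C.
\]
It is an abelian extension of $k$ of exponent $2$, and the finite part of its conductor divides $4\tau\fn$. By the unit theorem and the finiteness of the class number,
\begin{equation}\label{eq:degE}
[E:k]\le C\,2^{\omega(\fn)}.
\end{equation}
Complex conjugation is an element of $\operatorname{Gal}(E/k)$ which changes the signs of all the $\sqrt{-D}$ simultaneously.

\begin{definition}
A square-free ideal $\fm$ prime to $\tau\fn$ is called \emph{imaginary} if its Artin symbol in $\operatorname{Gal}(E/k)$ is complex conjugation.
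\end{definition}

\begin{proposition}\label{prop:kill}
Let $\fm$ be an imaginary ideal, and assume that $f(e)$ has valuation $1$ at every prime dividing $\fm$. Then $\chi_e$ is trivial on $\Gamma_{rr}$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma$ be a reflection or a half-turn, and let $U\subset V$ be its $(-1)$-eigenspace. This is a positive definite line or plane. We claim that $e\notin U$.

At an odd prime $\fp$ the projections $(1\pm\gamma)/2$ preserve $L_\fp$, so $L_\fp\cap U_\fp$ is an orthogonal summand of $L_\fp$. In particular, it is unimodular for $\fp\nmid\tau\fn$.

Suppose that $U$ is a line. As $\fm\ne\cO$, there is a prime $\fq\mid\fm$. All non-zero values of $f$ on $U$ have even valuation at $\fq$, and hence $e\notin U$.

Suppose that $U$ is a plane. Then its determinant $D$ lies in $\Sigma$. The Artin symbol of $\fm$ acts non-trivially on $k(\sqrt{-D})$, so some prime $\fq\mid\fm$ is inert in this field. The unimodular binary lattice $L_\fq\cap U_\fq$ is then anisotropic modulo $\fq$. Again all non-zero values of $f$ on $U$ have even valuation at $\fq$, and the claim is proved.

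The same argument applies to every vector of $\Gamma e$. Thus no wall contains the fixed set of $\gamma$, and some point of this fixed set lies on no wall. A rotation of even order has the same fixed set as one of its powers which is a half-turn. It follows that $\chi_e$ is trivial on reflections and on rotations of even order. It is trivial on rotations of odd order because it takes values in $\{\pm1\}$.
\end{proof}

For example, let $k=\Q$ and let $L$ be unimodular outside $2$ and $23$, as it is for $Bi(23)$. Then $\Sigma=\{1,2,23,46\}$. These four numbers are squares modulo $7$ and $-1$ is not, so the ideal $(7)$ is imaginary.

\section{Isolated walls and the first eigenvalue}\label{sec:spectral}

It remains to show that the characters $\chi_e$ can be made non-trivial. We will use the theorem of Burger and Sarnak \cite[Corollary~1.3(a)]{BS} (see also \cite[Section~5]{ABSW}): a congruence lattice $\Gamma$ of the simplest type in dimension $n\ge3$ satisfies
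\begin{equation}\label{eq:BS}
\lambda_1(\Gamma)\ge\frac{2n-3}{4}.
\end{equation}

Let $e_1,\dots,e_r\in L$ be vectors whose hyperplanes $\Pi_i=\Pi_{e_i}$ lie in distinct $\Gamma$-orbits, and let $\cH$ be the union of these orbits. The stabiliser $\Gamma_i$ of $\Pi_i$ in $\Gamma$ acts on $\Pi_i$ with finite covolume. Call a point of $\Pi_i$ \emph{free} if its distance from every other wall of $\cH$ is greater than $6$.

\begin{definition}
The system $e_1,\dots,e_r$ is \emph{isolated} if, for every $i$, the free points make up at least one half of the volume of $\Gamma_i\backslash\Pi_i$.
\end{definition}

The walls of an isolated system are allowed to intersect.

\begin{proposition}\label{prop:indep}
If the system $e_1,\dots,e_r$ is isolated and $\lambda_1(\Gamma)\ge2^{-n}$, then the homomorphism $(\chi_{e_1},\dots,\chi_{e_r})\colon\Gamma\to\{\pm1\}^r$ is surjective.
\end{proposition}

\begin{proof}
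Otherwise the product of a non-empty set of these characters is trivial. A subsystem of an isolated system is isolated, so we may assume that $\chi_{e_1}\cdots\chi_{e_r}=1$. The product $\epsilon$ of the $r$ colourings is then $\Gamma$-invariant, and it changes sign across each wall of $\cH$. Let $u(x)$ be the distance from $x$ to the union of the walls. The function
\[
\varphi(x)=\epsilon(x)\min(u(x),1),
\]
extended by zero on the walls, is bounded, $1$-Lipschitz and $\Gamma$-invariant.

In normal coordinates, the volume of the $s$-neighbourhood of $\Pi_i$ modulo $\Gamma_i$ is $A_i\int_0^s\cosh^{n-1}t\,dt$ for some $0<A_i<\infty$. Put $A=\sum A_i$. The gradient of $\varphi$ vanishes where $u>1$, so
\begin{equation}\label{eq:energy}
\int_{\Gamma\backslash\Hy^n}|\nabla\varphi|^2\le A\,(\cosh 1)^{n-1}.
\end{equation}

Let $T_i$ be the set of the points $x$ with $2\le\dist(x,\Pi_i)\le3$ whose orthogonal projection to $\Pi_i$ is free. By isolation,
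\[
\vol(\Gamma_i\backslash T_i)\ge\tfrac12A_i(\cosh2)^{n-1}.
\]
All walls other than $\Pi_i$ are at distance greater than $3$ from a point of $T_i$, so $\Pi_i$ is its unique nearest wall. Hence the sets $\Gamma_i\backslash T_i$ embed disjointly in $\Gamma\backslash\Hy^n$, and $\varphi=\pm1$ on them.

The reflection in $\Pi_i$ need not belong to $\Gamma$, but it commutes with $\Gamma_i$ and preserves $T_i$. It reverses the sign of $\varphi$ on $T_i$, because the segment from a point of $T_i$ to its mirror image meets only one wall. Thus each of the sets $\{\varphi=1\}$ and $\{\varphi=-1\}$ has volume at least $\frac14A(\cosh2)^{n-1}$. If $\mu$ is the mean of $\varphi$, then $(1-\mu)^2+(1+\mu)^2\ge2$, and so
\[
\int_{\Gamma\backslash\Hy^n}(\varphi-\mu)^2\ge\tfrac12A\,(\cosh2)^{n-1}.
\]
Together with \eqref{eq:energy} this gives $\lambda_1(\Gamma)\le2(\cosh1/\cosh2)^{n-1}<2\cdot(0.411)^{n-1}$. The last number is less than $2^{-n}$ for $n\ge9$, which is a contradiction.
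\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

The first lemma will give us imaginary ideals and admissible numbers of small norm. It relies on \cite[Theorem~1.1]{MV}: there is an absolute constant $\delta>0$ such that every primitive Hecke character $\chi$ of $k$ of finite order, with conductor $\ff$, satisfies
\begin{equation}\label{eq:MV}
|L(\tfrac12+it,\chi)|\le C\bigl(\N(\ff)(1+|t|)^d\bigr)^{1/4-\delta}.
\end{equation}
We assume, as we may, that $\delta<1/4$.

\begin{lemma}\label{lem:ideals}
Let $F/k$ be an abelian extension such that the finite part of its conductor divides $\ff$. Let $\fb$ be an ideal divisible by $\ff$, and put $P=2^{\omega(\fb)}[F:k]$. If $Y\ge CP^4\,\N(\ff)^{1/2-2\delta}$, then every element of $\operatorname{Gal}(F/k)$ is the Artin symbol of at least $cY/P$ integral ideals which are prime to $\fb$ and have norm at most $Y$.
\end{lemma}

\begin{proof}
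Fix a non-zero smooth function $0\le h\le1$ supported in $[1/2,1]$. For a character $\chi$ of $\operatorname{Gal}(F/k)$ put
\[
S(\chi)=\sum_{(\fa,\fb)=1}\chi(\fa)\,h(\N\fa/Y).
\]
Apply Mellin inversion and move the contour to the line $\operatorname{Re}s=1/2$. On this line the removal of the Euler factors at $\fb$ multiplies the $L$-function by a number of modulus at most $2^{\omega(\fb)}$. By \eqref{eq:MV}, the integral over the line has modulus at most $C\,2^{\omega(\fb)}Y^{1/2}\N(\ff)^{1/4-\delta}$. For the trivial character there is also a residue, which is equal to
\[
cY\prod_{\fp\mid\fb}(1-\N\fp^{-1})\ge c\,2^{-\omega(\fb)}Y.
\]
By orthogonality of characters, the number of ideals in question is at least
\[
cY/P-C\,2^{\omega(\fb)}Y^{1/2}\N(\ff)^{1/4-\delta}.
\]
Under our hypothesis the second term is at most one half of the first.
\end{proof}

The second lemma estimates how often other hyperplanes come close to a given one. Let $e\in L$ with $f(e)>0$, and put $W=e^\perp$ and $K=L\cap W$. A point $x\in\Pi_e$ determines Euclidean norms at all real places $\sigma$ of $k$:
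\[
|v|^2_{x,\sigma}=
\begin{cases}
f(v)+2(v,x)^2&\text{if }\sigma=\mathrm{id},\\
\sigma(f(v))&\text{otherwise.}
\end{cases}
\]
The decomposition $V=ke\oplus W$ is orthogonal for each of them. We will consider functions on $\Pi_e$ that are invariant under a group commensurable with the stabiliser of $e$ in $\Op(L)$. The \emph{mean} of such a function is its average over the quotient, which does not depend on the choice of the group.

\begin{lemma}\label{lem:mean}
Let $w_0$ be the projection to $W$ of a vector of $L$, let $b\in k$ and $B\ge1$, and let $\fl$ be a non-zero integral ideal with $\fl K^*\subset K$. For $x\in\Pi_e$ denote by $\nu(x)$ the number of non-zero vectors $w\in w_0+K$ such that $f(w)=b$ and $|w|^2_{x,\sigma}\le B$ for all $\sigma$. Then the mean of $\nu$ is at most
\[
C\,n^d\,\N(\fl)\,\Delta(K)^{-1/2}\left(\frac{18B}{n}\right)^{nd/2}.
\]
\end{lemma}

\begin{proof}
Let $\A=k_\infty\times\A_f$ be the ring of adeles of $k$, let $\psi$ be its standard additive character, and let $G=\mathrm{SO}(W)$. Normalise the measures so that $\A/k$, $W_\A/W$ and $G(k)\backslash G(\A)$ have volume $1$. The space $W$ has dimension $n>4$ and Witt index at most $1$. Siegel's formula, in the form given by Weil \cite{Weil}, states that for every Schwartz--Bruhat function $\Phi$ on $W_\A$
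\begin{equation}\label{eq:SW}
\int_{G(k)\backslash G(\A)}\ \sum_{\substack{0\ne w\in W\\ f(w)=b}}\Phi(g^{-1}w)\,dg=\int_\A I(\xi)\psi(-b\xi)\,d\xi,
\qquad I(\xi)=\int_{W_\A}\Phi(w)\psi(\xi f(w))\,dw.
\end{equation}
Fix $x_0\in\Pi_e$. We take for $\Phi$ the product of the characteristic functions of the sets $w_0+K_\fp$ and the Gaussians
\[
\Phi_\sigma(w)=\exp\Bigl(\frac n2-\frac{n}{2B}\,|w|^2_{x_0,\sigma}\Bigr).
\]
Note that $\Phi_\sigma(w)\ge1$ when $|w|^2_{x_0,\sigma}\le B$.

\smallskip
\emph{The left-hand side.} Let $G$ act on $V$ by fixing $e$, and let $H=\prod H_\fp$ be the stabiliser of $L$ in $G(\A_f)$. The group $H_\fp$ preserves $w_0+K_\fp$. Put $\Omega=G(k)G(k_\infty)H$. We claim that $G(k)\backslash\Omega$ has measure at least $c$.

Let $\fp$ be odd. By Lemma~\ref{lem:lattice}(2), $L_\fp$ has a modular component of rank at least $4$. The projection of $e$ to this component lies in a modular orthogonal summand of rank at most $2$. Hence $L_\fp$ has a modular orthogonal summand of rank at least $2$ which is orthogonal to $e$. It follows that the spinor norms of $H_\fp$ include all units \cite[92:5]{OM}. The spinor norms of $G(k)$ include the group $k^\times_+$ of all totally positive elements \cite[101:8]{OM}. By strong approximation for the spin group of the indefinite space $W$, the set $\Omega$ is a subgroup of $G(\A)$ which contains the kernel of the spinor norm. Its index is therefore at most
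\[
\Bigl[\A_f^\times : k_+^\times\,\A_f^{\times2}\prod_{\fp\nmid2}\cO_\fp^\times\Bigr],
\]
which is finite and depends only on $k$. This proves the claim.

For $g=g_\infty h\in G(k_\infty)H$, the sum in \eqref{eq:SW} is at least $\nu(x)$, where $x=\pm g_\infty x_0\in\Pi_e$. Haar measure projects to the hyperbolic volume on $\Pi_e$, and the sum is non-negative on all of $G(\A)$. We conclude that the mean of $\nu$ is at most $C\int_\A|I(\xi)|\,d\xi$.

\smallskip
\emph{The right-hand side.} At the real places use the Lebesgue measure on $\R$, and on $W_\sigma$ the one defined by $|\cdot|_{x_0,\sigma}$. At the finite places give $\cO_\fp$ and $K_\fp$ volume $1$. The covolume of $\cO$ in $k_\infty$ is at least $1$, and the covolume of $K$ in $W\otimes_\Q\R$ is at least $\Delta(K)^{1/2}$. If $I_v$ are the local integrals for these measures, then
\[
\int_\A|I(\xi)|\,d\xi\le\Delta(K)^{-1/2}\prod_v\int_{k_v}|I_v(\xi)|\,d\xi .
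\]

At a real place, $f$ is diagonal with coefficients $\pm1$ in an orthonormal basis. Since $2\pi\exp(1)<18$, the Gaussian integral gives
\[
|I_\sigma(\xi)|\le(18B/n)^{n/2}\bigl(1+(4\pi B\xi/n)^2\bigr)^{-n/4},
\qquad\int_\R|I_\sigma(\xi)|\,d\xi\le n\,(18B/n)^{n/2}.
\]

At a finite place put $q=\N\fp$, and let $\fd$ be the different of $k$. Write $|I_\fp(\xi)|^2$ as an integral over the pairs $(w+y,w)$ with $y\in K_\fp$. The integral over $w$ vanishes unless $2\xi\fd y\subset K_\fp^*$, and this inclusion implies $2\xi\fd\fl y\subset K_\fp$. So if $2\xi\fd\fl$ has valuation $-i<0$, only the vectors $y\in\fp^iK_\fp$ contribute, and $|I_\fp(\xi)|\le q^{-in/2}$. For the other $\xi$ we use $|I_\fp(\xi)|\le1$. If $j$ is the valuation of $2\fd\fl$ at $\fp$, we obtain
\[
\int_{k_\fp}|I_\fp(\xi)|\,d\xi\le q^j\sum_{i\ge0}q^{i(1-n/2)}\le q^j(1-q^{-2})^{-1}.
\]
The product of these bounds over all $\fp$ is $\N(2\fd\fl)\zeta_k(2)=C\,\N(\fl)$, and the lemma follows.
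\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We begin with Theorem~\ref{thm2}. Let $L$, $\fn$, $\fn_1$ and $Q$ be as in Section~\ref{sec:lattices}. Write $N=\N(\fn)$ and $N_1=\N(\fn_1)$, so that $Q=NN_1\le N^2$. Put
\[
X=\eta\,n^d\,Q^{1/2-\delta/4}.
\]
The number $0<\eta\le1$ will be chosen below in terms of $k$ alone, and the constants $C$ and $c$ do not depend on it. We take $n$ large in terms of $k$ and $\eta$; in particular, $X\ge1$. We will use the standard bound $2^{\omega(\fb)}=O_{k,\varepsilon}(\N(\fb)^\varepsilon)$ for fixed small values of $\varepsilon$.

\medskip
\emph{The choice of the walls.} Apply Lemma~\ref{lem:ideals} to the extension $E/k$, with $\ff=\fb=4\tau\fn$. In view of \eqref{eq:degE}, complex conjugation is the Artin symbol of an ideal prime to $\tau\fn$ of norm at most $CN^{1/2-\delta}$. Removing square factors does not change the symbol. Hence there is an imaginary ideal $\fm$ with
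\[
\N(\fm)\le CN^{1/2-\delta}.
\]
It follows that the number $Y=X/\N(\fm)$ satisfies
\begin{equation}\label{eq:Y}
Y\ge c\,\eta\,n^d\,N_1^{1/2}N^{\delta/2}.
\end{equation}

Now consider the principal ideals $(z)$ for which $z$ is totally positive and is a non-zero square modulo every $\fp\mid\fn_1$. They form a subgroup of index at most $C2^{\omega(\fn_1)}$ in the group of the fractional ideals prime to $\fn_1$. Let $F$ be the corresponding class field. We apply Lemma~\ref{lem:ideals} to $F/k$, with $\ff=\fn_1$ and $\fb=\tau\fn\fm$. Here $P^4\le CN^{\delta/4}$, so by \eqref{eq:Y} the hypothesis of the lemma holds when $n$ is large. We obtain distinct integral ideals $\fa_1,\dots,\fa_r$ in the class of $a_0\fm^{-1}$ which are prime to $\tau\fn\fm$ and have norm at most $Y$. Their number satisfies
\begin{equation}\label{eq:r}
c\,\eta\,n^dN^{\delta/4}\le r\le CX,
\end{equation}
where the upper bound simply counts all ideals of norm at most $X$.

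By construction, $\fm\fa_i=(a_i)$ for an admissible number $a_i$ of norm at most $X$. After multiplying $a_i$ by the square of a unit, we may assume that all its conjugates are at most $CX^{1/d}$. Lemma~\ref{lem:repr} provides vectors $e_i\in L$ with $f(e_i)=4\tau^2a_i$, and their hyperplanes lie in distinct $\Gamma$-orbits. Each $f(e_i)$ has valuation $1$ at the primes dividing $\fm$. By Proposition~\ref{prop:kill}, all the characters $\chi_{e_i}$ are trivial on $\Gamma_{rr}$.

\medskip
\emph{The system $e_1,\dots,e_r$ is isolated.} Let $e$ be one of the vectors $e_i$, and let $W=e^\perp$ and $K=L\cap W$ as before. The lattice $\cO e\perp K$ has finite index in $L$, so $\N(f(e))\Delta(K)\ge\Delta(L)$. By \eqref{eq:det},
\begin{equation}\label{eq:K}
\Delta(K)^{-1/2}\le CX^{1/2}Q^{-n/4}.
\end{equation}
As $K$ is a direct summand of the module $L$, its dual $K^*$ is the projection of $L^*$ to $W$. The projection of $f(e)L$ lies in $K$. By Lemma~\ref{lem:lattice}(1), the ideal $\fl=\tau f(e)\fn$ therefore satisfies
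\begin{equation}\label{eq:l}
\fl K^*\subset K,\qquad\N(\fl)\le CQX.
\end{equation}

Suppose that a point $x\in\Pi_e$ is not free. Then there is a vector $v\in L\setminus ke$ such that $\dist(x,\Pi_v)\le6$ and $f(v)=f(e_j)$ for some $j$. We have $(v,x)^2=f(v)\sinh^2\dist(x,\Pi_v)$, and so $|v|^2_{x,\mathrm{id}}\le f(v)\cosh12$. Hence for a suitable number $B=CX^{1/d}\ge1$ we have
\[
|v|^2_{x,\sigma}\le B\quad\text{and}\quad|e|^2_{x,\sigma}\le B\qquad\text{for all }\sigma.
\]
By the Cauchy--Schwarz inequality, all conjugates of the integer $t=(v,e)$ have absolute value at most $B$. This leaves at most $CX$ possibilities for $t$. By \eqref{eq:r} there are at most $CX$ possibilities for $j$.

Fix $t$ and $j$. The projection $w=v-te/f(e)$ of $v$ to $W$ is non-zero, and it lies in a coset of $K$ that depends only on $t$. It satisfies
\[
f(w)=f(e_j)-t^2/f(e)\qquad\text{and}\qquad|w|^2_{x,\sigma}\le B\ \text{ for all }\sigma.
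\]
So the corresponding function of Lemma~\ref{lem:mean} has $\nu(x)\ge1$. We sum the bound of that lemma over $t$ and $j$, and use \eqref{eq:K} and \eqref{eq:l}. The proportion of the points of $\Pi_e$ which are not free is then at most
\[
CX^2\cdot n^d\cdot QX\cdot X^{1/2}Q^{-n/4}\,(18B/n)^{nd/2}.
\]
Here $X\le n^dQ^{1/2}$, and $(18B/n)^d=C_1\eta\,Q^{1/2-\delta/4}$ for a constant $C_1\ge1$ which depends only on $k$. We now choose $\eta=1/(4C_1)$. The proportion is then at most
\[
C\,n^{5d}\,2^{-n}\,Q^{3-\delta n/8}.
\]
For $n\ge24/\delta$ the last factor is at most $1$. Thus the proportion is less than $1/2$ for all $n\ge n_0(k)$, whatever the form $f$ and the group $\Gamma$ are. The system is isolated.

\medskip
If $\Gamma$ is congruence, then $\lambda_1(\Gamma)\ge2^{-n}$ by \eqref{eq:BS}. Under this inequality, Proposition~\ref{prop:indep} shows that the characters $\chi_{e_i}$ map $\Gamma/\Gamma_{rr}$ onto $\{\pm1\}^r$. By \eqref{eq:r} and \eqref{eq:det}, Theorem~\ref{thm2} holds with $\alpha=\delta/4$. \qed

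\medskip
We turn to Theorem~\ref{thm1}. If $\Gamma=\Gamma_{rr}$, then $\Gamma\subset\Op(f,k)$ by Lemma~\ref{lem:rational}. For $n\ge n_0(k)$, Theorem~\ref{thm2} forces $\lambda_1(\Gamma)<2^{-n}$. By \eqref{eq:BS}, $\Gamma$ is not a congruence lattice. \qed

\medskip
Finally, let $M=\Gamma\backslash\Hy^n$ be as in Theorem~\ref{thm3}. Let $Z\subset\Hy^n$ be the union of those fixed sets of elements of $\Gamma$ which have codimension at least $3$, and let $\bar Z$ be its image in $M$. The union is locally finite, so $\Hy^n\setminus Z$ is simply connected. The non-trivial elements of $\Gamma$ with a fixed point in $\Hy^n\setminus Z$ are exactly the reflections and the rotations. By Armstrong's theorem \cite{Armstrong}, the fundamental group of the orbit space is the quotient of $\Gamma$ by the subgroup generated by these elements:
\[
\pi_1(M\setminus\bar Z)\cong\Gamma/\Gamma_{rr}.
\]

The set $\bar Z$ is a closed subpolyhedron of dimension at most $n-3$. Let $M^\circ$ be the interior of the manifold $M$. With coefficients in $\Z/2\Z$, duality gives
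\[
H_i(M^\circ,M^\circ\setminus\bar Z)\cong H_c^{n-i}(M^\circ\cap\bar Z)=0\qquad\text{for }i\le2.
\]
A manifold is homotopy equivalent to its interior, so
\[
H_1(M;\Z/2\Z)\cong H_1(M\setminus\bar Z;\Z/2\Z)\cong H_1(\Gamma/\Gamma_{rr};\Z/2\Z).
\]
If $\Gamma\not\subset\Op(f,k)$, this group is non-zero by Lemma~\ref{lem:rational}. Otherwise, and in particular for even $n$, Theorem~\ref{thm2} gives the stated lower bound for its dimension.

It remains to prove the finiteness assertion. Let $M$ be fixed and let $n$ be even. The group $H_1(M;\Z/2\Z)$ is finite because $\Gamma$ is finitely generated, so \eqref{eq:r} bounds $\N(\fn)$. After scaling, $f$ therefore has a lattice which is unimodular outside a fixed finite set of primes. This leaves finitely many possibilities for its determinant and its Hasse invariants. By the Hasse--Minkowski theorem there are finitely many such forms up to equivalence over $k$, and each of them determines a single commensurability class up to conjugation. This completes the proof of Theorem~\ref{thm3}. \qed

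\begin{remark}
The primes with $s_\fp=(n+1)/2$ show why \eqref{eq:MV} is used. If all primes dividing $\fn$ are of this kind, then $\Delta(L)$ is about $N^{(n+1)/2}$, and our estimate shows isolation for norms up to $N^{1/2-O(1/n)}$. The convexity bound would give an imaginary ideal only of norm $N^{1/2+\varepsilon}$.
\end{remark}

\begin{remark}
For a congruence lattice of large dimension, Theorem~\ref{thm2} shows that the index of $\Gamma_{rr}$ is exponentially large in $n$. It does not show that the index is infinite. Proving this would remove the congruence hypothesis from Theorem~\ref{thm1}. We also leave open whether $n_0(k)$ can be chosen independently of $k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Finiteness of arithmetic Kleinian reflection groups}, Proc. ICM 2006, Vol.~II, 951--960.

\bibitem{ABSW} I.~Agol, M.~Belolipetsky, P.~Storm and K.~Whyte, \emph{Finiteness of arithmetic hyperbolic reflection groups}, Groups Geom. Dyn. \textbf{2} (2008), 481--498.

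\bibitem{Armstrong} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{Bel} M.~Belolipetsky, \emph{Arithmetic hyperbolic reflection groups}, Bull. Amer. Math. Soc. \textbf{53} (2016), 437--475.

\bibitem{Bel2} M.~Belolipetsky, \emph{Arithmetic Kleinian groups generated by elements of finite order}, arXiv:1610.06147.

\bibitem{BM} M.~Belolipetsky and J.~Mcleod, \emph{Reflective and quasi-reflective Bianchi groups}, Transform. Groups \textbf{18} (2013), 971--994.

\bibitem{Bianchi} L.~Bianchi, \emph{Sui gruppi di sostituzioni lineari con coefficienti appartenenti a corpi quadratici immaginari}, Math. Ann. \textbf{40} (1892), 332--412.

\bibitem{Borel} A.~Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. \textbf{224} (1966), 78--89.

\bibitem{BS} M.~Burger and P.~Sarnak, \emph{Ramanujan duals II}, Invent. Math. \textbf{106} (1991), 1--11.

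\bibitem{Buser} P.~Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 213--230.

\bibitem{Esselmann} F.~Esselmann, \emph{\"Uber die maximale Dimension von Lorentz-Gittern mit coendlicher Spiegelungsgruppe}, J. Number Theory \textbf{61} (1996), 103--144.

\bibitem{GZ} L.~Guo and F.~Zheng, \emph{Dimension bounds for finite-volume hyperbolic Coxeter polytopes}, arXiv:2611.01795.

\bibitem{Khovanskii} A.~G. Khovanskii, \emph{Hyperplane sections of polyhedra, toric varieties and discrete groups in Lobachevskii space}, Funct. Anal. Appl. \textbf{20} (1986), 41--50.

\bibitem{Kolpakov} A.~Kolpakov, \emph{Linear programming certificates for dimension bounds of hyperbolic Coxeter polytopes}, arXiv:2611.31913.

\bibitem{Lange} C.~Lange, \emph{Characterization of finite groups generated by reflections and rotations}, J. Topol. \textbf{9} (2016), 1109--1129.

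\bibitem{LM} C.~Lange and M.~A. Mikhailova, \emph{Classification of finite groups generated by reflections and rotations}, Transform. Groups \textbf{21} (2016), 1155--1201.

\bibitem{LMR} D.~D. Long, C.~Maclachlan and A.~W. Reid, \emph{Arithmetic Fuchsian groups of genus zero}, Pure Appl. Math. Q. \textbf{2} (2006), 569--599.

\bibitem{MV} P.~Michel and A.~Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. IH\'ES \textbf{111} (2010), 171--271.

\bibitem{Millson} J.~J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. \textbf{104} (1976), 235--247.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{Nikulin} V.~V. Nikulin, \emph{Finiteness of the number of arithmetic groups generated by reflections in Lobachevsky spaces}, Izv. Math. \textbf{71} (2007), 53--56.

\bibitem{OM} O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

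\bibitem{PP} D.~Panov and A.~Petrunin, \emph{The telescopic construction; a microsurvey}, arXiv:1402.4503.

\bibitem{Prokhorov} M.~N. Prokhorov, \emph{The absence of discrete reflection groups with noncompact fundamental polyhedron of finite volume in Lobachevskii space of large dimension}, Math. USSR Izv. \textbf{28} (1987), 401--411.

\bibitem{Vinberg} \`E.~B. Vinberg, \emph{The absence of crystallographic groups of reflections in Lobachevskii spaces of large dimension}, Trudy Moskov. Mat. Obshch. \textbf{47} (1984), 68--102.

\bibitem{Watson} G.~L. Watson, \emph{Transformations of a quadratic form which do not increase the class-number}, Proc. London Math. Soc. \textbf{12} (1962), 577--587.

\bibitem{Weil} A.~Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. \textbf{113} (1965), 1--87.

\bibitem{Zimmert} R.~Zimmert, \emph{Zur $SL_2$ der ganzen Zahlen eines imagin\"ar-quadratischen Zahlk\"orpers}, Invent. Math. \textbf{19} (1973), 73--81.

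\end{thebibliography}
\end{document}
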